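\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On the Number of Words\\ with Bounded Palindromic Defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The defect of a word of length $n$ is $n+1$ minus the number of its distinct palindromic factors. Rich words are the words of defect $0$. Let $R_{n,d}(q)$ be the number of words of length $n$ over $q$ letters with defect at most $d$. Rukavicka proved that $R_{n,0}(q)$ grows subexponentially, and Gabri\'c recently showed that $\ln R_{n,0}(q)=\Theta(n^{2/3})$. We remove the assumption of richness. For fixed $q\geq 2$ and $\theta<1$ we prove that
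\[
\ln R_{n,d}(q)=d\ln q+\Theta\left(\min\left\{\frac{(d+2)^{1/3}n^{2/3}}{\ln (d+2)},\ \frac{n}{(\ln n)^{3/2}}\right\}\right)
\]
uniformly for $0\leq d\leq\theta n$. In particular, the growth is subexponential if and only if $d=o(n)$.
\end{abstract}

\section{Introduction}

Droubay, Justin and Pirillo \cite{DrJuPi} observed that a word $w$ has at most $|w|+1$ distinct palindromic factors, the empty word included. The amount by which $w$ misses this bound is its \emph{defect} \cite{BrHaNiRe}. Words of defect $0$ are called \emph{rich}, and infinite words whose factors have bounded defect are called \emph{almost rich} \cite{GlJuWiZa}. We write $R_{n,d}(q)$ for the number of words of length $n$ over $q\geq2$ letters whose defect is at most $d$, and we put $R_n(q)=R_{n,0}(q)$.

The enumeration results that we know of concern the case $d=0$. Guo, Shallit and Shur \cite{GuShSh} gave a lower bound for $\ln R_n(2)$ of order $\sqrt n$. Rukavicka \cite{Ru17} proved that
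\begin{equation}\label{eq_small}
\lim_{n\to\infty}\sqrt[n]{R_n(q)}=1,
\end{equation}
and later he found an explicit subexponential bound \cite{Ru25}. The strongest result is due to Gabri\'c \cite{Ga}, who showed that $\ln R_n(q)=\Theta(n^{2/3})$ for fixed $q$ and also determined the dependence on $q$.

These results cannot be transferred to a positive defect by cutting a word into a few rich pieces. For instance, if $u$ is a palindrome that is not rich, then the powers $u^t$ have bounded defect, but $u^t$ contains $t$ disjoint factors that are not rich.

Our main result, Theorem~\ref{th_main}, gives the exact factor $q^d$ in $R_{n,d}(q)$ and the order of the logarithm of what remains. Put
\[
E(n,d)=\min\left\{\frac{(d+2)^{1/3}n^{2/3}}{\ln (d+2)},\ \frac{n}{(\ln n)^{3/2}}\right\}.
\]
For fixed $q\geq 2$ and $\theta<1$ we prove that
\[
R_{n,d}(q)=q^{d}\exp\bigl(\Theta(E(n,d))\bigr)\qquad\text{uniformly for }0\leq d\leq \theta n.
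\]
Hence (\ref{eq_small}) stays true for words of defect $o(n)$, and this range is optimal. The two expressions in $E(n,d)$ exchange roles when $d$ has order $n/(\ln n)^{3/2}$. Below this point a further defect is worth much more than one free letter, and above it the free letters dominate.

For $d=0$ we recover the order found by Gabri\'c, whose lower bound we use. We do not determine the implied constants. In particular, we leave open whether $n^{-2/3}\ln R_n(q)$ converges. For $d=n-o(n)$ our upper bound is still valid, but we do not claim that its second term is sharp.

The upper bound builds on the method of \cite{Ga}. From there we take the idea of arranging palindromic switches (introduced in \cite{Ru21}) in a tree, the rule for predicting the continuation of a word, and the sorting of unexpected continuations by period. Read letter by letter, however, every defect may start a new tree of switches, and this loses a power of $\ln d$. We therefore look at the word only at randomly chosen positions, about $\ln d$ apart, which are determined by their left context. Most defects are then never seen. The selection rule is that of the string synchronizing sets of Kempa and Kociumaka \cite{KeKo}, applied to suffixes of variable length. The second new ingredient separates the defects that carry a free letter from those that create new trees of switches. The competition between these two kinds produces the exponent $3/2$.

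Section~\ref{sec_prelim} fixes the notation. In Section~\ref{sec_switch} we bound the number of switches in an arbitrary word. Section~\ref{sec_code} describes the encoding. Section~\ref{sec_main} contains the matching construction and the main theorem.

\section{Preliminaries}\label{sec_prelim}

We fix an alphabet of $q\geq 2$ letters, two of which are $0$ and $1$, and we write $R_{n,d}$ for $R_{n,d}(q)$. Constants implied by $O(\cdot)$ depend only on $q$. Intervals are intervals of integers.

The reversal of a word $w$ is $\tilde w$, and $w[i..j]$ is the factor occupying the positions $i,\dots,j$. The \emph{centre} of this occurrence is $(i+j)/2$. We allow $j=i-1$, which gives the empty word.

A positive integer $p$ is a \emph{period} of $w$ if any two letters of $w$ at distance $p$ are equal. The least period is denoted by $\pi(w)$; for the empty word it is $1$. If $v$ is a factor of $w$, then $\pi(v)\leq\pi(w)$. The longest proper palindromic suffix of a nonempty palindrome $u$ is denoted by $\beta(u)$. It is also the longest proper border of $u$, so $|\beta(u)|=|u|-\pi(u)$.

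Given $w$, let $s_i$ be the longest palindromic suffix of $w[1..i]$. We have $|s_{i+1}|\leq|s_i|+2$, so the centre of $s_i$ never moves to the left as $i$ grows. A suffix $v$ of $w[1..i]$ is \emph{fresh at $i$} if neither $v$ nor $\tilde v$ occurs in $w[1..i-1]$. Every longer suffix is then fresh as well. The position $i$ is \emph{defective} if $s_i$ is not fresh at $i$. No palindrome other than $s_i$ can have its first occurrence ending at $i$. Hence the defect of $w$ is the number of defective positions. Note that the words $s_i$ at the nondefective positions are pairwise distinct.

We need two standard facts about periods.

\begin{lemma}\label{lem_FW}
If $v$ is a factor of $u$ and $|v|\geq\pi(v)+\pi(u)$, then $\pi(u)=\pi(v)$.
\end{lemma}
\begin{proof}
By the theorem of Fine and Wilf \cite{FiWi}, $\gcd(\pi(u),\pi(v))$ is a period of $v$, so $\pi(v)$ divides $\pi(u)$. The word $u$ is a factor of a power of $v[1..\pi(u)]$, which is itself a power of $v[1..\pi(v)]$.
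\end{proof}

\begin{lemma}\label{lem_centres}
If occurrences of palindromes $u,v$ in a word have different centres and $\pi(u),\pi(v)\geq p$, then the centres are at least $p/2$ apart.
\end{lemma}
\begin{proof}
By symmetry, let $|u|\leq|v|$ and let the centres be $c$ and $c+\delta/2$ with $\delta>0$. Suppose that the positions $i$ and $i+\delta$ lie in $u$. Then $2c-i$ lies in $u$ and carries the same letter as $i$. The positions $2c-i$ and $i+\delta$ are symmetric about the centre of $v$ and are less than $|v|$ apart, so they carry the same letter too. Thus $\delta$ is a period of $u$.
\end{proof}

\section{Switches in an arbitrary word}\label{sec_switch}

Fix an integer $h\geq2$ and a linear order $\prec$ on the set of all words. Let $v^\circ$ be the word $v$ without its last $h$ letters; it is empty if $|v|\leq h$. We call $v$ \emph{tame} if $\pi(v^\circ)\leq h$, and \emph{wild} otherwise. There are at most $2q^{2h}$ tame words of each length. A word with a wild factor is wild.

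The \emph{key} of a word with least period greater than $h$ is its shortest suffix with least period greater than $h$. For a wild word $v$ and $0\leq j<h$, let $K_j(v)$ be the key of $v[1..|v|-j]$. These $h$ keys are distinct, since a key occurring twice at a distance less than $h$ would have a period less than $h$.

\begin{definition}
A word $v$ is \emph{marked} if it is wild and the $\prec$-least of $K_0(v),\dots,K_{h-1}(v)$ is $K_0(v)$ or $K_{h-1}(v)$. An \emph{arm} of a wild word $v$ is a nonempty word $y$ such that $vy$ is marked, while $vy'$ is not marked for any nonempty proper prefix $y'$ of $y$.
\end{definition}

No arm of $v$ is a proper prefix of another arm of $v$. We use this fact frequently.

\begin{lemma}\label{lem_mark}
Let $v$ be a wild word.
\begin{enumerate}
\item[(a)] If $v$ is a suffix of $u$, then $u$ is marked if and only if $v$ is, and $u$ and $v$ have the same arms.
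\item[(b)] Every word of length $h$ begins with an arm of $v$. In particular, arms have length at most $h$.
\item[(c)] If $\prec$ is defined by giving all words independent uniform random labels between $0$ and $1$, then $v$ is marked with probability $2/h$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), we have $K_j(uy)=K_j(vy)$ for all $j$ and $y$. Part (c) holds because the keys are distinct. For (b), let $|z|=h$ and consider the keys of the prefixes of $vz$ of lengths $|v|-h+2,\dots,|v|+h$. Suppose that the least one belongs to the length $\ell$. If $\ell>|v|$, then the prefix of length $\ell$ is marked. Otherwise the prefix of length $\ell+h-1>|v|$ is marked.
\end{proof}

For the rest of this section we fix a word $w$. A position $i$ is a \emph{marker} if $w[1..i]$ is marked. The preceding marker, if there is one, is denoted by $i^-$. Then $w[i^-+1..i]$ is an arm of $w[1..i^-]$, so $i-i^-\leq h$.

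\begin{definition}
A \emph{switch} of $w$ is a pair $(u,\{x,y\})$, where $u$ is a marked palindrome, $x$ and $y$ are different arms of $u$, and $\tilde xuy$ or $\tilde yux$ is a factor of $w$. Its \emph{period} is $\pi(u)$ and its \emph{length} is $|u|$.
\end{definition}

In \cite{Ru21,Ga} the words $x$ and $y$ are single letters. The goal of this section is the following estimate, which plays the role of \cite[Lemma 9]{Ga}.

\begin{theorem}\label{th_switch}
Let $t$ be the number of defective markers $i$ for which $i^-$ exists and $|s_{i^-}|\geq 8h$. For all real $p,m\geq1$, the number of switches of $w$ with period at most $p$ and length at most $m$ is
\[
O\left(\Bigl(q^{10h}+\frac{t}{h^2}\Bigr)pm\right).
\]
\end{theorem}

The proof needs four lemmas.

\begin{lemma}\label{lem_nested}
Let $v$ be a wild proper palindromic suffix of a marked palindrome $u$. Then $v$ is marked, and there is a unique arm $c_v$ of $v$ such that $u$ begins with $vc_v$ and ends with $\tilde c_vv$. Moreover, $r=\beta(u)$ is wild, and $\tilde c_vv$ is a suffix of $\tilde c_rr$.
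\end{lemma}
\begin{proof}
The word $v$ is marked by Lemma~\ref{lem_mark}(a). It is a proper prefix of the marked word $u$, and $vc_v$ is the shortest marked prefix of $u$ longer than $v$. The word $r$ has the suffix $v$, so it is wild and marked. If $v\neq r$, then the first assertion applied to $r$ shows that $\tilde c_vv$ is a suffix of $r$.
\end{proof}

For a switch $(u,\{x,y\})$, take the occurrence of $\tilde xuy$ or $\tilde yux$ that ends first, and name the arms so that it is $\tilde xuy$. Its last position $i$ is the \emph{birth} of the switch. Then $i$ is a marker, $u$ ends at $i^-$, and $\tilde xuy$ is fresh at $i$. A switch is determined by its birth and its length.

We call the switch \emph{ordinary} if $r=\beta(u)$ is wild and $\tilde c_rry$ is fresh at $i$, where $c_r$ is given by Lemma~\ref{lem_nested}. Otherwise we call it \emph{initial}. The next two lemmas adapt the arguments of \cite[Lemmas 6 and 7]{Ga}.

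\begin{lemma}\label{lem_initial}
At most one initial switch has a given birth $i$. If it is $(u,\{x,y\})$ and $i$ is not defective, then $|s_i|<2h$, or $s_i=\tilde yvy$ for a tame suffix $v$ of $u$.
\end{lemma}
\begin{proof}
Let $\tilde xuy$ and $\tilde x'vy$ be switches born at $i$, with $|v|<|u|$. In the notation of Lemma~\ref{lem_nested} we have $x'=c_v$, so the fresh word $\tilde x'vy$ is a suffix of $\tilde c_rry$. Thus the longer switch is ordinary.

For the second assertion, suppose that $|s_i|\geq2h$. Then $s_i=\tilde yvy$ for a palindrome $v$ ending at $i^-$. If $v$ is tame, then it is shorter than $u$ and we are done. Suppose that $v$ is wild, so that it is marked and $y$ is its arm.

If $|v|>|u|$, then $v$ ends with $\tilde xu$ by Lemma~\ref{lem_nested}. Hence $\tilde yux$ is a proper prefix of $s_i$, which contradicts the freshness of $\tilde xuy$. If $v=u$, then $x=y$, again a contradiction. If $|v|<|u|$, then $y=c_v$ and the fresh word $s_i$ is a suffix of $\tilde c_rry$, so the switch is not initial.
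\end{proof}

\begin{lemma}\label{lem_forest}
To each ordinary switch with palindrome $u$ one can assign a \emph{parent} switch with palindrome $\beta(u)$ in such a way that every switch has at most two children, and two children of one switch have different palindromes.
\end{lemma}
\begin{proof}
Fix a marked palindrome $r$ and an arm $c$ of $r$. Let $\tilde x_ju_jy_j$, $1\leq j\leq k$, be the ordinary switches such that $\beta(u_j)=r$ and $u_j$ begins with $rc$. We order them by their births $i_j$, and we may assume that $k\geq1$.

The word $\tilde cry_j$ is fresh at $i_j$, so $y_j$ determines $i_j$. It then determines $u_j$, the shortest palindrome longer than $r$ that ends at $i_j^-$. Hence $y_1,\dots,y_k$ are distinct. The prefix $\tilde x_1rc$ of $\tilde x_1u_1$ ends before every $i_j$, so freshness also gives $x_1\neq y_j$ for all $j$.

We have found $k+1$ arms $z$ of $r$ such that $\tilde crz$ or its reversal occurs in $w$. At least $k$ of them differ from $c$. Thus we can give our $k$ switches distinct parents of the form $(r,\{c,z\})$. We do this for all $r$ and $c$. A switch $(r,\{c,c'\})$ then has at most one child whose palindrome begins with $rc$, and at most one whose palindrome begins with $rc'$. No word begins with both.
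\end{proof}

The switches now form a forest whose roots are the initial switches.

\begin{lemma}\label{lem_tree}
A switch with palindrome $u$ has at most $9pm/\pi(u)^2$ descendants, itself included, with period at most $p$ and length at most $m$.
\end{lemma}
\begin{proof}
Put $\mu=\pi(u)/3$. We label every descendant, with palindrome $v$, by a pair of positive integers $a<b$ such that
\begin{equation}\label{eq_label}
\pi(v)\geq\mu a,\qquad \max\{\pi(v),|v|-\pi(v)\}\geq\mu b,\qquad |v|\geq\mu(a+b).
\end{equation}
The given switch gets the label $(1,2)$. Suppose that a switch with palindrome $v$ has the label $(a,b)$. The palindrome $v'$ of a child satisfies $\pi(v')\geq\pi(v)$ and $|v'|-\pi(v')=|v|$. So (\ref{eq_label}) holds for $v'$ with the label $(a,a+b)$. If $\pi(v')>|v|-\pi(v)$, then it also holds with the label $(b,a+b)$. If $\pi(v')\leq|v|-\pi(v)$, then $\pi(v')=\pi(v)$ by Lemma~\ref{lem_FW}, so $v'$ is determined by $v$. The latter case thus occurs for at most one child, and we can give two children different labels.

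The label $(a',b')$ of a child has $b'\geq3$, and the label of its parent consists of $a'$ and $b'-a'$. By induction, all labels are distinct. The descendants to be counted satisfy $a\leq p/\mu$ and $b\leq m/\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_switch}]
By Lemma~\ref{lem_tree}, it suffices to show that the sum of $\pi(u)^{-2}$ over all initial switches $(u,\{x,y\})$ is $O(q^{10h}+t/h^2)$. Recall that $\pi(u)>h$, and that initial switches have distinct births.

There are $O(q^{10h})$ switches with $|u|<8h$. At most $t$ of the other initial switches have a defective birth, and they contribute at most $t/h^2$. At most $q^{2h}$ have a nondefective birth $i$ with $|s_i|<2h$.

By Lemma~\ref{lem_initial}, each remaining initial switch is determined by a word $s_i=\tilde yvy$, where $v$ is a tame suffix of $u$. There are $O(q^{3h})$ such words for each value of $|v|$. Since $\pi(v^\circ)\leq h<\pi(u^\circ)$, Lemma~\ref{lem_FW} gives $|v^\circ|<\pi(u)+h$. Hence $|v|+1\leq3\pi(u)$, and these switches contribute $O\bigl(q^{3h}\sum_{\ell\geq1}\ell^{-2}\bigr)$.
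\end{proof}

\begin{remark}
If $w$ has defect $d$, then the expected value of $t$ for a random order is at most $2d/h$. Taking $h$ to be a small multiple of $\ln d$, we get $O(pm\,d/\ln^3d)$ switches for $d\geq 2$. The cube root of $d/\ln^3d$ is the factor that appears in $E(n,d)$.
\end{remark}

\section{Encoding words of a given defect}\label{sec_code}

This section is devoted to the following bound, in which $h$ is still a free parameter.

\begin{proposition}\label{prop_upper}
There is a constant $C=C(q)$ such that for all integers $2\leq h\leq n$ and $0\leq d\leq n$,
\begin{multline*}
\ln R_{n,d}\leq d\ln q+C\bigl(q^{8h}+q^{4h}n^{2/3}\bigr)\\
+\max_{0\leq\omega\leq d+2q^{8h}}\left(\frac{C\omega^{1/3}n^{2/3}}{h}+\frac{C\omega\ln h}{h}-\omega\ln q\right).
\end{multline*}
\end{proposition}

Let $w$ have length $n$ and defect at most $d$. We first select the letters that will be recorded explicitly. Call a position $i$ \emph{short} if $|s_i|<2h$. Let $Z$ be the union of the intervals $[i,i+3h]$ over all short $i$. Write its maximal intervals as $[a_j,b_j+3h]$, $1\leq j\leq k$. Every short position lies in some $[a_j,b_j]$, and $k\geq1$ because the position $1$ is short. Let $d_0$ be the number of defective positions outside $Z$, and put
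\[
\omega=d_0+hk,\qquad F=[1,n]\cap\bigcup_{j=1}^k[a_j-h+1,\,b_j].
\]
Clearly $1\leq\omega\leq3n$. Every position $i\leq n$ in $Z$ has $|s_i|<8h$, so at most $q^{8h}$ of these positions are nondefective. Thus $|Z|\leq d-d_0+q^{8h}+3h$. Since $|F|\leq|Z|-2hk$, we obtain
\begin{equation}\label{eq_F}
0\leq|F|\leq d-\omega+2q^{8h}.
\end{equation}

Let $B$ be the set of defective positions outside $\bigcup_j[a_j+h,b_j]$. Then $|B|\leq d_0+4hk\leq4\omega$. None of these objects depends on $\prec$. We call $w$ \emph{good} if $B$ contains at most $16\omega/h$ markers. By Lemma~\ref{lem_mark}(c) and Markov's inequality, $w$ is good for a random order with probability at least $1/2$. We can therefore fix one order $\prec$ for which at least half of the $R_{n,d}$ words are good. It is enough to count the good words.

If a marker $i$ lies in $[a_j+h,b_j]$ and $i^-$ exists, then $i^-\in Z$ and $|s_{i^-}|<8h$. So all markers counted by $t$ in Theorem~\ref{th_switch} lie in $B$. Consequently a good word has
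\begin{equation}\label{eq_Phi}
O(\Phi pm)\text{ switches of period}\leq p\text{ and length}\leq m,\qquad \Phi=q^{10h}+\frac{\omega}{h^3}.
\end{equation}

We now read $w$ from marker to marker. A \emph{step} leads from $i^-$ to $i$ and appends an arm $y$ to the word $W=w[1..i^-]$. The step is \emph{explicit} if $[i^-+1,i]\subseteq F$. This is the case whenever $i\in\bigcup_j[a_j,b_j]$.

Consider a step that is not explicit, and put $P=s_{i^-}$. If $|P|\geq3\pi(P)$, the \emph{expected arm} is the unique arm $z$ of $W$ such that $Pz$ has period $\pi(P)$. Otherwise it is the arm $z$ of $W$ such that $W$ ends with $\tilde zP$, if there is one.

An \emph{option} of the step is an arm $z$ of $W$ that is not expected and for which $W$ ends with $\tilde zv$ for some palindrome $v$, possibly empty. The longest such $v$, regarded as an occurrence ending at $i^-$, is the \emph{core} of the option. The option is \emph{taken} if $z=y$. Since $i$ is not short, we have $s_i=\tilde yvy$ for a palindrome $v$. Thus $y$ is either the expected arm or a taken option with core $v$.

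For $p=1,2,4,\dots$, let $\mathcal L_p$ be the list of the options of all nonexplicit steps whose cores satisfy $p\leq\pi(v)<2p$. We order it by steps, and lexicographically within one step.

\begin{lemma}\label{lem_list}
The list $\mathcal L_p$ has at most $9n/p$ entries.
\end{lemma}
\begin{proof}
The list is empty if $p>n$. Otherwise its cores have at most $2n/p+1\leq3n/p$ different centres, by Lemma~\ref{lem_centres}. Within one step the centre determines the core, and hence the option. We show that each centre belongs to at most one option of $\mathcal L_p$ of each of the following three kinds.

Suppose that an option $z$ with core $v$ is not taken. Then $W$ does not end with $\tilde yv$, since $y$ and $z$ are different arms. So no palindrome with this centre reaches $i$, and the centre does not appear in later steps.

Suppose that the option is taken and $v\neq P$. Then the centre of the longest palindromic suffix moves to the right during this step and arrives at the centre of $v$. This happens at most once for each centre.

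Finally, suppose that the option is taken and $v=P$. As $y$ is not expected, we have $|P|\geq3\pi(P)$, and $s_i$ does not have period $\pi(P)$. Lemma~\ref{lem_FW} gives $\pi(s_i)>|P|-\pi(P)\geq2p$. Later cores with the same centre contain $s_i$, so their options are not in $\mathcal L_p$.
\end{proof}

\begin{lemma}\label{lem_taken}
Let $w$ be good and let $m\geq10p$. The number of options in $\mathcal L_p$ that are taken in steps ending at nondefective positions is $O(\Phi pm+n/m)$.
\end{lemma}
\begin{proof}
We first count the options $y$ whose cores $v$ have length at most $m$. The pair $(v,y)$ determines $s_i$, and therefore the step.

Let $v\neq P$. Then $v$ is a proper prefix and suffix of $P$. There are $O(q^{3h}m)$ pairs $(v,y)$ for which $v$ is tame or $P$ starts at one of the first $h$ positions of $w$. In the other cases $P$ is marked, and by Lemma~\ref{lem_mark}(b) it is preceded by $\tilde x$ for an arm $x$. We have $x\neq y$ by the maximality of the core. By Lemma~\ref{lem_nested}, $P$ begins with $vy$. Hence $(v,\{x,y\})$ is a switch.

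Let $v=P$, so that $|P|\geq3\pi(P)$, and put $r=\beta(P)$. Lemma~\ref{lem_FW} gives $\pi(r)=\pi(P)$, so $r$ determines $P$. There are $O(q^{3h}m)$ pairs $(r,y)$ with tame $r$. If $r$ is wild, then $P$ begins with $rc$ and ends with $\tilde cr$ for an arm $c$. As $rc$ has period $\pi(P)$, so does $Pc$. Thus $c$ is the expected arm, $c\neq y$, and $(r,\{c,y\})$ is a switch.

Each switch arises at most four times in these two ways. By (\ref{eq_Phi}), the number of options counted so far is $O(\Phi pm)$.

Now let $|v|>m$. Extend the occurrence of $v$ to a maximal interval on which $w$ has period $\rho=\pi(v)$, and call this interval the \emph{run} of $v$. If two runs share $4p$ positions, then Lemma~\ref{lem_FW}, applied to their common part, shows that they have the same least period. By maximality they coincide. Since runs are longer than $m\geq10p$, there are at most $2n/m$ of them. It remains to show that one run $[f,g]$ arises from at most two steps.

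All these steps start in the run, so at most one ends beyond $g$. Take the first of the others, with core $v$, arm $y$ and end $i\leq g$. For $i\leq j\leq g$, shift $v$ by a multiple of $\rho$ along the periodic continuation of the run until its end lies in $[j,j+\rho-1]$. Trim it equally at both sides so that it ends at $j$. The result is a palindrome inside the run, and therefore
\[
|s_j|>|v|-2\rho>3\rho\qquad(i\leq j\leq g).
\]
Next, if $\tilde zuz$ is a palindrome in $w$ such that $uz$ lies in the run and $|u|\geq\rho$, then $\tilde zuz$ has period $\rho$ and lies in the run as well. We apply this to $s_i=\tilde yvy$, and then to $s_{i+1},\dots,s_g$ in turn, with $z$ a single letter. All these words lie in the run, and their least period is $\rho$ by Lemma~\ref{lem_FW}. Hence every later nonexplicit step that ends in the run appends the expected arm.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_upper}]
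Fix $\omega$. We describe a good word with this parameter by the following data:
\begin{enumerate}
\item[(i)] its prefix up to the first marker and its suffix after the last marker, or the whole word if it has no marker;
\item[(ii)] the sets $\{a_1,\dots,a_k\}$ and $\{b_1,\dots,b_k\}$;
\item[(iii)] the letters at the positions of $F$;
\item[(iv)] the ranks, in the lists $\mathcal L_p$, of the options taken in steps with a defective end;
\item[(v)] the ranks of the other taken options.
\end{enumerate}
These data determine the word. Indeed, suppose that it is known up to a marker. From (ii) and (iii) we see whether the next step is explicit, and in that case we know its arm. Otherwise we compute the options and append them to the lists. Then (iv) and (v) tell us which option is taken, and if none is, we append the expected arm.

We count the possible data with the help of Lemma~\ref{lem_binom} from the Appendix. The prefix in (i) is a tame word followed by at most $h+1$ letters, and so is a word without markers. The suffix is shorter than $h$. Hence there are $O(nq^{4h})$ choices for (i). Given (ii), there are at most $q^{d-\omega+2q^{8h}}$ choices for (iii), by (\ref{eq_F}).

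We have $k\leq\omega/h$. The ends of the steps in (iv) are markers in $B$, so there are at most $16\omega/h$ of them. By Lemma~\ref{lem_list}, there are at most $18n$ possible pairs of a list and a rank. Thus the logarithm of the number of choices for (ii) and (iv) is
\[
O\left(\frac{\omega}{h}\Bigl(1+\ln\Bigl(1+\frac{nh}{\omega}\Bigr)\Bigr)\right)
=O\left(\frac{\omega\ln h}{h}+\frac{\omega^{1/3}n^{2/3}}{h}\right),
\]
where we used $\omega\leq3n$.

For (v), put $L=(n/\Phi)^{1/3}$. The lists with $p>L$ have at most $18n/L$ possible ranks in total, and we allow every subset of them. For $p\leq L$ we apply Lemma~\ref{lem_taken} with $m=10L\sqrt{L/p}$. It shows that $O\bigl(\frac nL\sqrt{p/L}\bigr)$ ranks are chosen out of at most $9n/p$. So the logarithm of the number of choices for (v) is
\[
O\Biggl(\frac nL+\frac nL\sum_{p=2^j\leq L}\sqrt{\frac pL}\Bigl(1+\ln\frac Lp\Bigr)\Biggr)
=O\Bigl(\frac nL\Bigr)=O\left(q^{4h}n^{2/3}+\frac{\omega^{1/3}n^{2/3}}{h}\right).
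\]
Finally, we sum over the at most $3n$ values of $\omega$, all of which satisfy $\omega\leq d+2q^{8h}$ by (\ref{eq_F}), and we double the result to account for the words that are not good.
\end{proof}

\section{The number of words of a given defect}\label{sec_main}

For the lower bound we use the following part of \cite[Theorem 1]{Ga}: there is a constant $\gamma>0$ such that
\begin{equation}\label{eq_gabric}
\ln R_t(2)\geq\gamma t^{2/3}\qquad\text{for all }t\geq2.
\end{equation}
We spend a part of the defect on joining many independent rich words, and the rest on arbitrary letters.

\begin{proposition}\label{prop_lower}
Let $b\geq0$ be an integer, $g=4b+5$ and $\omega=2^bg$. If $4\omega\leq d<n$, then
\[
\ln R_{n,d}\geq(d-4\omega)\ln q+\frac{\gamma\,\omega^{1/3}(n-d)^{2/3}}{g}.
\]
\end{proposition}
\begin{proof}
Consider the $2^b$ words $c=1c_11c_2\cdots1c_b1$ with $c_j\in\{0,1\}$. For each of them, $\sigma_c=\tilde c\,00\,c$ is a palindrome of length $g-1$. For a binary word $x=x_1\cdots x_\ell$ put
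\[
\psi_c(x)=\sigma_cx_1\sigma_cx_2\cdots\sigma_cx_\ell\sigma_c.
\]
In this word, $00$ occurs only in the middle of the copies of $\sigma_c$.

Let $t=\lceil(n-d)/\omega\rceil+2$. For each $c$ choose a binary rich word $x^{(c)}$ of length $t$, and concatenate the words $\psi_c(x^{(c)})$ in a fixed order. The length of the result is less than $(t+1)\omega<n-d+4\omega\leq n$. We complete it to a word $w$ of length $n$ by arbitrary letters; there are at least $d-4\omega$ of them. Different choices give different words $w$.

The word $x^{(c)}$ has at least $t-2$ palindromic factors $v$ with $|v|\geq2$. For each of them and each $j$ with $0\leq j<g$, delete $j$ letters from both ends of $\psi_c(v)$. We get a palindromic factor of $w$ that still contains all letters of $v$ and a whole copy of $\sigma_c$. The first occurrence of $00$ in this factor is followed by $c$, and it fixes the positions of the letters of $v$ modulo $g$. So the factor determines $c$, $v$ and $j$. Hence $w$ has at least $2^b(t-2)g\geq n-d$ distinct nonempty palindromic factors, that is, its defect is at most $d$.

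It follows that $R_{n,d}\geq q^{d-4\omega}R_t(2)^{2^b}$. We conclude by (\ref{eq_gabric}), since $2^b=\omega/g$ and $t\geq(n-d)/\omega$.
\end{proof}

The main theorem follows by choosing the parameters in the two propositions.

\begin{theorem}\label{th_main}
Let $q\geq2$ and $0<\theta<1$. There are positive constants $c_1,c_2,n_0$ such that for all integers $n\geq n_0$ and $0\leq d\leq\theta n$,
\[
c_1E(n,d)\leq\ln R_{n,d}(q)-d\ln q\leq c_2E(n,d).
\]
The upper bound holds for all $0\leq d\leq n$.
\end{theorem}
\begin{proof}
For the upper bound, let $C$ be the constant of Proposition~\ref{prop_upper}. Choose an integer $h_0\geq2$ such that $C\ln h/h\leq\frac12\ln q$ for all $h\geq h_0$, and take
\[
h=\max\left\{h_0,\ \left\lfloor\tfrac1{20}\log_q(d+2)\right\rfloor\right\}.
\]
Then $h\leq n$ for large $n$, the number $h$ has the order of $\ln(d+2)$, and
\[
q^{8h}+q^{4h}n^{2/3}=O\bigl((d+2)^{1/5}n^{2/3}\bigr)=O(E(n,d)).
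\]
The expression under the maximum in Proposition~\ref{prop_upper} is at most
\[
f(\omega)=\frac{C\omega^{1/3}n^{2/3}}{h}-\frac{\omega\ln q}{2}.
\]
Since $\omega=O(d+2)$, we have $f(\omega)=O\bigl((d+2)^{1/3}n^{2/3}/\ln(d+2)\bigr)$. If $d\leq\sqrt n$, this is also $O\bigl(n/(\ln n)^{3/2}\bigr)$. If $d>\sqrt n$, we maximize $f$ over all $\omega\geq0$ and get $f(\omega)=O(n/h^{3/2})=O\bigl(n/(\ln n)^{3/2}\bigr)$. In both cases $f(\omega)=O(E(n,d))$.

For $d<20$, the lower bound follows from $R_{n,d}\geq R_n(2)$ and (\ref{eq_gabric}). Let $d\geq20$ and put
\[
x=\min\left\{\frac d4,\ \frac{\eta n}{(\ln n)^{3/2}}\right\},
\]
where $\eta>0$ is so small that $\gamma((1-\theta)/\eta)^{2/3}\geq72\ln q$. For large $n$ we have $x\geq5$. Take the largest $b$ such that $\omega=2^b(4b+5)\leq x$. Then $\omega\geq x/4$ and $g=4b+5\leq9\ln x\leq 9\ln n$. The term $G=\gamma\omega^{1/3}(n-d)^{2/3}/g$ satisfies
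\[
\frac G\omega\geq\frac{\gamma}{9\ln n}\left(\frac{(1-\theta)n}{x}\right)^{2/3}\geq8\ln q.
\]
Proposition~\ref{prop_lower} therefore gives $\ln R_{n,d}\geq d\ln q+G/2$. Moreover, $G$ is at least a constant multiple of $x^{1/3}n^{2/3}/\ln x$. For either of the two possible values of $x$, this is at least a constant multiple of $E(n,d)$.
\end{proof}

Since $E(n,d)=o(n)$ and $R_{n,d}$ is nondecreasing in $d$, we obtain the following extension of (\ref{eq_small}).

\begin{corollary}
Let $d_n$ be integers with $0\leq d_n\leq n$. If $d_n/n\to\delta$, then
\[
\lim_{n\to\infty}\sqrt[n]{R_{n,d_n}(q)}=q^{\delta}.
\]
In particular, $\sqrt[n]{R_{n,d_n}(q)}\to1$ if and only if $d_n=o(n)$.
\end{corollary}

\begin{remark}
For fixed $0<\alpha<1$, Theorem~\ref{th_main} says that a uniformly random word of length $n$ has at least $\alpha n$ distinct palindromic factors with probability $q^{-\alpha n}\exp\bigl(\Theta(n/(\ln n)^{3/2})\bigr)$. The expected number of these factors has order $\sqrt n$, see \cite{RuSh}.
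\end{remark}

\section{Appendix}

We record the form of the standard binomial estimate that was used in the proof of Proposition~\ref{prop_upper}.

\begin{lemma}\label{lem_binom}
Let $K>0$ and $N\geq0$ be real. A set with at most $N$ elements has at most $\exp\bigl(K+K\ln(1+N/K)\bigr)$ subsets with at most $K$ elements.
\end{lemma}
\begin{proof}
Put $x=K/(K+N)\leq1$. Every subset $S$ with $|S|\leq K$ satisfies $x^{|S|-K}\geq1$. The sum of $x^{|S|-K}$ over all subsets is at most
\[
x^{-K}(1+x)^N\leq(1+N/K)^Ke^{K}.\qedhere
\]
\end{proof}

\begin{thebibliography}{10}

\bibitem{BrHaNiRe}
{\sc S.~Brlek, S.~Hamel, M.~Nivat, and C.~Reutenauer}, {\em On the palindromic complexity of infinite words}, Internat. J. Found. Comput. Sci., 15 (2004), pp.~293--306.

\bibitem{DrJuPi}
{\sc X.~Droubay, J.~Justin, and G.~Pirillo}, {\em Episturmian words and some constructions of de {L}uca and {R}auzy}, Theor. Comput. Sci., 255 (2001), pp.~539--553.

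\bibitem{FiWi}
{\sc N.~J. Fine and H.~S. Wilf}, {\em Uniqueness theorems for periodic functions}, Proc. Amer. Math. Soc., 16 (1965), pp.~109--114.

\bibitem{Ga}
{\sc D.~Gabri\'c}, {\em Enumeration of rich words}, arXiv:2612.24754, 2026.

\bibitem{GlJuWiZa}
{\sc A.~Glen, J.~Justin, S.~Widmer, and L.~Q. Zamboni}, {\em Palindromic richness}, Eur. J. Combin., 30 (2009), pp.~510--531.

\bibitem{GuShSh}
{\sc C.~Guo, J.~Shallit, and A.~M. Shur}, {\em Palindromic rich words and run-length encodings}, Inform. Process. Lett., 116 (2016), pp.~735--738.

\bibitem{KeKo}
{\sc D.~Kempa and T.~Kociumaka}, {\em String synchronizing sets: sublinear-time {BWT} construction and optimal {LCE} data structure}, in Proceedings of STOC 2019, ACM, 2019, pp.~756--767.

\bibitem{RuSh}
{\sc M.~Rubinchik and A.~M. Shur}, {\em The number of distinct subpalindromes in random words}, Fund. Inform., 145 (2016), pp.~371--384.

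\bibitem{Ru17}
{\sc J.~Rukavicka}, {\em On number of rich words}, arXiv:1701.07778, 2017.

\bibitem{Ru21}
{\sc J.~Rukavicka}, {\em Upper bound for palindromic and factor complexity of rich words}, RAIRO-Theor. Inf. Appl., 55 (2021), article~1.

\bibitem{Ru25}
{\sc J.~Rukavicka}, {\em Subexponential upper bound on the number of rich words}, arXiv:2511.11069, 2025.

\end{thebibliography}

\end{document}
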